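\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\Loop}{\mathit{Loop}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}_c^\infty}
\renewcommand{\Re}{\operatorname{Re}}

\title[Kac's formula and unitarity for the SLE loop measure]
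{Kac's moment formula and indefinite unitarity for the SLE loop measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gordina, Qian and Wang, and independently Baverez and Jego, proved that the
SLE$_\kappa$ loop measure carries an indefinite unitary representation of the
Virasoro algebra. We give a short and elementary proof. The one hard step, the
conformal variation of the Brownian loop measure, is obtained directly for every
Jordan curve from the residue theorem and Kac's moment formula.
\end{abstract}

\maketitle

\section{Introduction}

Airault and Malliavin \cite{AM} proposed to realize unitary representations of the
Virasoro algebra inside the $L^2$ space of a measure. Kontsevich and Suhov \cite{KS}
connected this program with measures on Jordan curves that are covariant under
conformal restriction. Such measures exist for every central charge $c\le1$. They are
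the SLE$_\kappa$ loop measures of Zhan \cite{Zhan}, where $0<\kappa\le4$ and
$c=(6-\kappa)(3\kappa-8)/(2\kappa)$; the case $c=0$ is Werner's measure \cite{Werner}.
Gordina, Qian and Wang \cite{GQW}, and independently Baverez and Jego \cite{BJ}, showed
that these measures do unitarize a representation, once the $L^2$ product is twisted by
the reflection in the unit circle.

The purpose of this note is to give a simpler proof of their theorem. The objects are
those of \cite{GQW}; full definitions are in Section~\ref{sec:prelim}.
\begin{itemize}
\item $\mu^c$ is the SLE$_\kappa$ loop measure on the set $\Loop$ of Jordan curves that
separate $0$ from $\infty$.
\item With $\tau(z)=1/\bar z$ and $\tau^*G=G\circ\tau$, the twisted product is
\[
(F,G)_{\mu^c}=\int_{\Loop}\overline F\;\tau^*G\,\dd\mu^c .
\]
\item $L_k^\C$ is the complex derivative along the vector field $v_k(z)=-z^{k+1}$.
\item $P_j$ and $Q_j$ are the coefficients of the Schwarzian derivatives of the Riemann
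maps of the inside and the outside of the curve. They vanish for $j<2$.
\item The generators are $\cL_k=L_k^\C+\frac c{12}P_{-k}$ for $k\in\Z$. They act on the
space $\Cc$ of compactly supported smooth cylinder functions.
\end{itemize}

The result to be proved is \cite[Thm.\,1.1]{GQW}.

\begin{thm}[See Theorem~\ref{thm:adjoint}]\label{thm:intro}
For every $c\le1$ and $k\in\Z$, we have $\cL_k^\dag=\cL_{-k}$ on $\Cc$, where $\dag$
denotes the adjoint for $(\cdot,\cdot)_{\mu^c}$.
\end{thm}

Under a conformal map, $\mu^c$ changes by a density expressed through the renormalized
Brownian loop mass $\Lambda^*$. The difficulty of the theorem lies in differentiating
this mass.

\begin{prop}[See Proposition~\ref{prop:variation}]\label{prop:intro}
Let $\varphi_t$ be the flow of $av_k$, where $a\in\C$, and let $\gamma\in\Loop$ lie in
$A=\{r<|z|<1/r\}$. For $|t|$ below a threshold that does not depend on $\gamma$,
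\[
\Lambda^*\big(\varphi_t(\gamma),\Chat\setminus\varphi_t(A)\big)
-\Lambda^*\big(\gamma,\Chat\setminus A\big)
=\frac13\int_0^t\Re\big[a(Q_k-P_{-k})(\varphi_s(\gamma))\big]\,\dd s .
\]
\end{prop}

In \cite{GQW}, the infinitesimal form of this identity is deduced from a theorem of Sung
and Wang \cite{SW} on quasiconformal deformations of Weil--Petersson quasicircles, which
rests on the theory of the Loewner energy \cite{Wang1,Wang2}. An approximation argument
extends it to rough curves, and a theorem of Carfagnini and Wang \cite{CW} converts
Werner's measure into $\Lambda^*$. The recent treatment by Cho, Healey and Yum
\cite{CHY} also builds on \cite{GQW,CW}, while the route of \cite{BJ} is independent of
\cite{GQW}. The classical link between Brownian loops and Schwarzian derivatives is the
bubble decomposition \cite{LSW,LW}. On bubbles there is also the recent preprint
\cite{LVWW}, whose text we have not seen and with which we make no comparison.

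Our proof uses no Loewner energy, quasiconformal maps, Werner's measure or bubbles. It
takes no derivative at a boundary point, so the regularity of the curve plays no role.
The idea is to replace the event that a Brownian loop hits $\gamma$ by the time it spends
near $\gamma$. The $n$th moment of this time is the integral of a cycle of $n$ Green's
functions. By the residue theorem, differentiating along the flow cuts the cycle open.
The resulting chain is the $n$th moment of the same time for a Brownian \emph{path}.
Hence the variation of the mass of loops hitting $\gamma$ is read off from the mass of
paths hitting $\gamma$, which is an explicit difference of Green's functions.

The ingredients are classical. Lemma~\ref{lem:residue} is a form of Schiffer's variation
of the Green's function, or equivalently Ward's identity for the two-point function of the
free field \cite{KM}. For Kac's formula see \cite{FP}. Its version for loops goes back to
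Symanzik and is developed by Le Jan \cite{LeJan}, who also differentiates loop measures
on graphs with respect to the conductances. The Schwarzian appears in the Green's
function in the work of Bergman and Schiffer \cite{BS}. Our contribution is the proof of
Proposition~\ref{prop:intro} from these facts. The passage from there to
Theorem~\ref{thm:intro} follows \cite{GQW}, except that working in an annulus treats both
signs of $k$ at once.

\section{Preliminaries}\label{sec:prelim}

We write $\nu[Y]$ for the integral of $Y$ against a measure $\nu$, $\dd^2z$ for area, and
$\partial$ for the holomorphic Wirtinger derivative.

\subsection{Brownian paths and loops}

Let $W^T_{z,w}$ be the law of the planar Brownian bridge of duration $T$ from $z$ to $w$,
multiplied by $(2\pi T)^{-1}\ee^{-|z-w|^2/2T}$. The path measure and the Brownian loop
measure \cite{LW} are
\[
\beta^{z,w}=\int_0^\infty W^T_{z,w}\,\dd T,\qquad
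\beta=\int_\C\int_0^\infty W^T_{z,z}\,\frac{\dd T}{T}\,\dd^2z .
\]
A subscript $U$ restricts them to paths contained in an open set $U$. The total mass of
$\beta_U^{z,w}$ is the Green's function $\cG_U(z,w)$, which is symmetric and conformally
invariant.

Let $U$ be bounded. Then $\cG_U(z,w)+\frac1\pi\log|z-w|$ is smooth on $U\times U$ and
harmonic in each variable. For a closed set $K$ and $z,w\in U\setminus K$,
\begin{equation}\label{eq:hit}
\beta_U^{z,w}\{\text{paths hitting }K\}=(\cG_U-\cG_{U\setminus K})(z,w).
\end{equation}
This holds also at $z=w$, with the right side extended by continuity. Indeed, by the
strong Markov property, the left side is the integral of $\cG_U(\cdot,w)$ against the
hitting distribution of $K$ from $z$, so it is continuous in $w$.

For disjoint nonpolar compact sets $K_1,K_2\subset\Chat$, the $\beta_U$-mass
$\cB_U(K_1,K_2)$ of loops hitting both is finite. The renormalized mass of Field and
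Lawler \cite[Sec.\,4]{FL} is the finite limit
\begin{equation}\label{eq:Lambda}
\Lambda^*(K_1,K_2)=\lim_{R\to\infty}\big(\cB_{B(0,R)}(K_1,K_2)-\log\log R\big).
\end{equation}

\begin{lem}[Kac's moment formula]\label{lem:kac}
Let $U$ be bounded, let $m\ge0$ be a bounded measurable function, and put
$X(\omega)=\int_0^Tm(\omega_s)\,\dd s$ for a path $\omega$ of duration $T$. For $n\ge1$
and $z,w\in U$,
\begin{equation}\label{eq:kac}
\beta_U^{z,w}[X^n]=n!\int_{U^n}\cG_U(z,x_1)\,\cG_U(x_1,x_2)\cdots\cG_U(x_n,w)
\prod_{j=1}^n m(x_j)\,\dd^2x_j .
\end{equation}
This is at most $n!\,M^n$, where $M$ depends only on $U$ and an upper bound for $m$.
Moreover, if $Y\ge0$ is a function of a loop that does not depend on its root, then
\begin{equation}\label{eq:root}
\beta[XY]=\int_\C\beta^{x,x}[Y]\,m(x)\,\dd^2x .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq:kac}, order the $n$ times in $X^n$ and apply the Markov property at each of
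them. The functions $\cG_U(z,\cdot)$ are bounded in $L^2(U)$ uniformly in $z$. The bound
follows by integrating $x_1,\dots,x_n$ in turn with the Cauchy--Schwarz inequality.
Finally, $\int W^T_{z,z}\,\dd^2z$ is invariant under cyclic shifts of time, so $X$ may be
replaced by $T\,m(\omega_0)$ in $\beta[XY]$. This gives \eqref{eq:root}.
\end{proof}

\subsection{SLE loop measure}

For $0<r<1$, let $\A_r=\{r<|z|<1/r\}$ and $\Loop^r=\{\gamma\in\Loop:\gamma\subset\A_r\}$.
Let $\mu^c_{\Chat}$ be the SLE$_\kappa$ loop measure on the sphere \cite{Zhan}, so that
$\mu^c$ is its restriction to $\Loop$. We use only that it is a
Malliavin--Kontsevich--Suhov measure. In the normalization of \cite[Def.\,2.1]{GQW}, this
means the following.
\begin{itemize}
\item[(CR)] For domains $D\subset\Chat$, put
\[
\dd\mu^c_D(\gamma)=\mathbf 1_{\{\gamma\subset D\}}
\exp\Big(\frac c2\,\Lambda^*(\gamma,\Chat\setminus D)\Big)\,\dd\mu^c_{\Chat}(\gamma).
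\]
Then every conformal map from $D$ onto $D'$ sends $\mu^c_D$ to $\mu^c_{D'}$.
\item[(F)] $\mu^c(\Loop^r)<\infty$ for every $r$.
\end{itemize}

Let $\Omega\ni0$ and $\Omega^*\ni\infty$ be the two sides of $\gamma\in\Loop$. The
\emph{coordinates} $\rho_0\in\mathbb R$ and $u_1,u_2,\ldots\in\C$ of $\gamma$ are defined
by expanding the conformal map $f:\D\to\Omega$ with $f(0)=0$ and $f'(0)>0$:
\[
f(z)=\ee^{\rho_0}z\,(1+u_1z+u_2z^2+\cdots).
\]
They generate the Borel $\sigma$-algebra of $\Loop$. Each $u_n$ is bounded, since
normalized univalent functions form a compact family. By the Schwarz lemma, $\rho_0$ is
bounded on each $\Loop^r$.

\subsection{Neretin polynomials and the involution}

The Schwarzian derivative is $\cS[h]=h'''/h'-\frac32(h''/h')^2$. On each side of $\gamma$
put $\cS_\gamma=\cS[h]$, where $h$ is any conformal map of that side onto $\D$. The
\emph{Neretin polynomials} are defined for $j\in\Z$ by
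\[
z^2\cS_\gamma(z)=\sum_jP_j(\gamma)\,z^j\ \text{ near }0,\qquad
z^2\cS_\gamma(z)=\sum_jQ_j(\gamma)\,z^{-j}\ \text{ near }\infty .
\]
If $h$ maps a side of $\gamma$ onto $\D$, then $\overline{h\circ\tau}$ does the same for
$\tau(\gamma)$. Hence $\cS_{\tau(\gamma)}(z)=z^{-4}\,\overline{\cS_\gamma(1/\bar z)}$, and
\begin{equation}\label{eq:tauP}
\tau^*P_j=\overline{Q_j}.
\end{equation}

Let $\varphi_t$ be the local flow of $av_k$ on $\C\setminus\{0\}$. The derivative
$\frac{\dd}{\dd t}\big|_{t=0}F(\varphi_t(\gamma))$ is denoted by $L_kF(\gamma)$ when $a=1$
and by $L_k'F(\gamma)$ when $a=\ii$. We set
\[
L_k^\C=\tfrac12(L_k-\ii L_k'),\qquad \bar L_k^\C=\tfrac12(L_k+\ii L_k'),\qquad
\cL_k=L_k^\C+\tfrac c{12}P_{-k}.
\]
If $\dot z=av_k(z)$, then $w=1/\bar z$ satisfies $\dot w=-\bar a\,v_{-k}(w)$. Thus
\begin{equation}\label{eq:tauL}
L_k\tau^*=-\tau^*L_{-k},\qquad L_k'\tau^*=\tau^*L_{-k}',\qquad
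\bar L_k^\C\tau^*=-\tau^*L_{-k}^\C .
\end{equation}

\subsection{Function spaces}

\begin{df}
The space $\Cc$ is spanned by the products $h(\rho_0)\,e(u_1,\dots,u_n)$ with $n\ge1$,
$h\in C_c^\infty(\mathbb R)$ and $e\in C_c^\infty(\C^n)$. A measurable function $F$ on
$\Loop$ is \emph{regular} if all $L_kF$ and $L_k'F$ exist everywhere, and each of $F$,
$L_kF$, $L_k'F$ is bounded on every $\Loop^r$.
\end{df}

Regular functions form an algebra. It is stable under complex conjugation and, by
\eqref{eq:tauL}, under $\tau^*$.

That the operators are defined on $\Cc$ follows, as in \cite{CP,GQW}, from the classical
variation of the Riemann map (\cite[Ch.\,III, \S3]{Goluzin}; see also \cite{DS}). It
states that if $av_k(f(z))/(zf'(z))=\sum_jq_jz^j$, then the normalized map $f_t$ of
$\varphi_t(\gamma)$ satisfies, locally uniformly in $\D$,
\begin{equation}\label{eq:goluzin}
f_t(z)=f(z)+t\,zf'(z)\Big(\Re q_0+\sum_{j\ge1}(q_j+\overline{q_{-j}})z^j\Big)+o(t).
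\end{equation}

\begin{lem}\label{lem:cylinder}
The functions $P_j$, $Q_j$ and the elements of $\Cc$ are regular, and each $\cL_k$
preserves $\Cc$. If $F,G\in\Cc$, then $\overline F\,\tau^*G$ vanishes outside some
$\Loop^r$.
\end{lem}

\begin{proof}
By \eqref{eq:goluzin}, $L_k$ and $L_k'$ send each coordinate to $\ee^{k\rho_0}$ times a
polynomial in finitely many $u_n,\overline{u_n}$. Inverting the power series of $f$ shows
that $P_{-k}$ has this form too. As the $u_n$ are bounded, the first sentence follows from
the chain rule and \eqref{eq:tauP}. By Koebe's one-quarter theorem, $F$ and $G$ vanish on
the curves that meet a small fixed disc around $0$. So $\tau^*G$ vanishes on those that
meet a fixed disc around $\infty$.
\end{proof}

\section{Infinitesimal conformal restriction}

In this section we prove Proposition~\ref{prop:intro} and deduce the divergence of
$L_k^\C$ with respect to $\mu^c$. Fix $v=av_k$ with flow $\varphi_t$, and an annulus
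$A=\A_r$. Choose $t_0>0$ such that, for $|t|\le t_0$, the map $\varphi_t$ is defined near
$\overline A$ and $A_t:=\varphi_t(A)\subset\A_{r/2}$. All flow times below lie in
$[-t_0,t_0]$. For $\gamma\in\Loop^r$ we write $\gamma_t=\varphi_t(\gamma)$.

\subsection{Variation of the Green's function}

Let $C$ be the positively oriented boundary of $\A_{r/4}$, which consists of two circles.
Its closed $r/8$-neighborhood $N$ is disjoint from $\overline{\A_{r/2}}$. Take a smooth
radial probability density $\chi$ with compact support in $B(0,r/8)$, and define
\begin{gather*}
\sigma(z,w)=\Re\Big[2\ii\oint_Cv(\zeta)\,\partial\chi(\zeta-z)\,
\partial\chi(\zeta-w)\,\dd\zeta\Big],\\
\cT[u]=\int_{N\times N}u(z,w)\,\sigma(z,w)\,\dd^2z\,\dd^2w .
\end{gather*}
Convolution with $\chi$ fixes harmonic functions. So if $u$ is real, smooth, and harmonic
in each variable near $N\times N$, then
\begin{equation}\label{eq:T}
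\cT[u]=\Re\Big[2\ii\oint_Cv(\zeta)\,(\partial_z\partial_wu)(\zeta,\zeta)\,\dd\zeta\Big].
\end{equation}
We need only two facts about $\cT$: formula \eqref{eq:T}, and that $\sigma$ is bounded.
The functional $\cT$ always acts in the variables $z,w$.

Let $U=B(0,R)$ with $R>5/r$, so that $N\subset U$.

\begin{lem}\label{lem:residue}
For distinct $x,y\in A$,
\[
\frac{\dd}{\dd t}\,\cG_U(\varphi_t(x),\varphi_t(y))
=\cT\big[\cG_U(z,\varphi_t(x))\,\cG_U(\varphi_t(y),w)\big].
\]
\end{lem}

\begin{proof}
Put $p=\varphi_t(x)$ and $q=\varphi_t(y)$. The function $\partial_\zeta\cG_U(\zeta,p)$ is
holomorphic in $U$ except for a simple pole at $p$ with residue $-1/(2\pi)$, and likewise
for $q$. The residue theorem in $\A_{r/4}$ gives
\[
2\ii\oint_Cv(\zeta)\,\partial_\zeta\cG_U(\zeta,p)\,\partial_\zeta\cG_U(\zeta,q)\,\dd\zeta
=2\big(v(p)\partial_p+v(q)\partial_q\big)\cG_U(p,q).
\]
Now take real parts.
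\end{proof}

\subsection{Variation of the Brownian loop measure}

The next lemma is the main step.

\begin{lem}[From loops to paths]\label{lem:open}
For $\gamma\in\Loop^r$,
\[
\cB_U(\gamma_t,\Chat\setminus A_t)-\cB_U(\gamma,\Chat\setminus A)
=\int_0^t\cT\big[\cG_U-\cG_{U\setminus\gamma_s}\big]\,\dd s .
\]
\end{lem}

\begin{proof}
Let $O$ be the open $\varepsilon$-neighborhood of $\gamma$, with $\varepsilon$ so small
that $\overline O\subset A$. Let $m_t$ be the density of the image under $\varphi_t$ of
the area measure on $O$. It is positive on $\varphi_t(O)$, zero elsewhere, and bounded
uniformly in $t$. Let $X_t$ be the functional of Lemma~\ref{lem:kac} with $m=m_t$, and let
$\nu_t$ be the restriction of $\beta_U$ to loops not contained in $A_t$. We show that
\begin{equation}\label{eq:master}
\nu_t[\Psi(X_t)]-\nu_0[\Psi(X_0)]
=\int_0^t\cT\Big[\beta_U^{z,w}[\Psi(X_s)]\Big]\,\dd s,
\end{equation}
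first for powers and then for $\Psi=\mathbf 1_{(0,\infty)}$.

\smallskip
\emph{Step 1: $\Psi(\xi)=\xi^n$ with $n\ge1$.}
Write $g_t(x,y)=\cG_U(\varphi_t(x),\varphi_t(y))$, and note that
$\cG_{A_t}(\varphi_t(x),\varphi_t(y))=\cG_A(x,y)$. By \eqref{eq:root} and \eqref{eq:kac},
\begin{equation}\label{eq:cycle}
\nu_t[X_t^n]=(n-1)!\int_{O^n}\Big(\prod_{j=1}^ng_t(x_j,x_{j+1})
-\prod_{j=1}^n\cG_A(x_j,x_{j+1})\Big)\prod_{j=1}^n\dd^2x_j ,
\end{equation}
where $x_{n+1}=x_1$. For $n=1$ we use \eqref{eq:hit} in place of \eqref{eq:kac}, and the
integrand is the continuous function $g_t-\cG_A$ evaluated at $(x_1,x_1)$. In particular
the first moment is finite. By Lemma~\ref{lem:kac}, there is thus an $M$ such that
$\nu_t[X_t^n]$, $\nu_0[X_0^n]$ and $\beta_U^{z,w}[X_s^n]$ are at most $n!\,M^n$ for all
$n\ge1$ and all $s,z,w$.

The second product in \eqref{eq:cycle} does not depend on $t$. The derivative of the first
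is a sum of $n$ terms, which have the same integral by cyclic symmetry. We apply
Lemma~\ref{lem:residue} to the term in which $g_t(x_n,x_1)$ is differentiated. The left
side of \eqref{eq:master} becomes
\[
\int_0^t\cT\bigg[n!\int_{O^n}\cG_U(z,\varphi_s(x_1))
\prod_{j=1}^{n-1}g_s(x_j,x_{j+1})\;\cG_U(\varphi_s(x_n),w)
\prod_{j=1}^n\dd^2x_j\bigg]\dd s .
\]
(For $n=1$, integrate Lemma~\ref{lem:residue} in time and let $y\to x$.) By
\eqref{eq:kac}, the expression in brackets is $\beta_U^{z,w}[X_s^n]$, as required. Its
integrand is nonnegative and its value is bounded, which justifies the changes in the order
of integration.

\smallskip
\emph{Step 2: from moments to hitting.}
Summing the exponential series gives \eqref{eq:master} for
$\Psi(\xi)=1-\ee^{-\lambda\xi}$ with $|\lambda|<1/M$. Both sides are holomorphic in the
half-plane $\Re\lambda>0$, because $|1-\ee^{-\lambda\xi}|\le|\lambda|\xi$ there. So the
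identity holds for all $\lambda>0$.

As $\lambda\to\infty$, the function $1-\ee^{-\lambda X_s}$ increases to the indicator that
the path visits $\varphi_s(O)$. As $\varepsilon\to0$, this decreases to the indicator that
the path hits $\gamma_s$, since paths are compact. Dominated convergence applies to both
limits. On the left of \eqref{eq:master}, this is because
$\cB_U(\varphi_s(\overline O),\Chat\setminus A_s)<\infty$ for $s=0,t$. On the right, it is
because the $\beta_U^{z,w}$-mass of paths hitting $\overline{\A_{r/2}}$ is bounded on
$N\times N$, by \eqref{eq:hit}. Applying \eqref{eq:hit} with $K=\gamma_s$ to the limit
proves the lemma.
\end{proof}

\begin{prop}\label{prop:variation}
For $\gamma\in\Loop^r$ and $|t|\le t_0$,
\[
\Lambda^*(\gamma_t,\Chat\setminus A_t)-\Lambda^*(\gamma,\Chat\setminus A)
=\frac13\int_0^t\Re\big[a(Q_k-P_{-k})(\gamma_s)\big]\,\dd s .
\]
\end{prop}

\begin{proof}
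Let $R\to\infty$ in Lemma~\ref{lem:open}. By \eqref{eq:Lambda}, the left side converges to
the left side above. On the right side, we have
\[
\cG_U(z,w)=-\tfrac1\pi\log|z-w|+\tfrac1\pi\log|R-z\bar w/R| .
\]
The last term is annihilated by $\partial_z\partial_w$, hence by $\cT$. The function
$\cG_{U\setminus\gamma_s}$ increases to $\cG_{\C\setminus\gamma_s}$. For all $s$ the limit
is at most $\cG_{B(0,2/r)}+\cG_{\{|z|>r/2\}}$, which is integrable on $N\times N$. So the
right side converges to $\int_0^t\cT[E_s]\,\dd s$, where
\[
E_s(z,w)=-\tfrac1\pi\log|z-w|-\cG_{\C\setminus\gamma_s}(z,w).
\]
If $z,w$ lie on the same side of $\gamma_s$, and $h$ maps that side conformally onto $\D$,
then
\[
E_s(z,w)=\frac1\pi\log\Big|\frac{h(z)-h(w)}{z-w}\Big|
-\frac1\pi\log\big|1-h(z)\overline{h(w)}\big| .
\]
Again $\partial_z\partial_w$ annihilates the last term. By Taylor expansion,
$\partial_z\partial_w\log\frac{h(z)-h(w)}{z-w}$ equals $\cS[h]/6$ on the diagonal. Hence
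$(\partial_z\partial_wE_s)(\zeta,\zeta)=\cS_{\gamma_s}(\zeta)/(12\pi)$, and \eqref{eq:T}
gives
\[
\cT[E_s]=\frac13\Re\Big[\frac a{2\pi\ii}\oint_C\zeta^{k+1}\cS_{\gamma_s}(\zeta)\,
\dd\zeta\Big]=\frac13\Re\big[a(Q_k-P_{-k})(\gamma_s)\big].
\]
Here $Q_k$ comes from the outer circle of $C$ and $-P_{-k}$ from the inner one.
\end{proof}

\subsection{Integration by parts}

We now recover \cite[Prop.\,1.2]{GQW}.

\begin{prop}\label{prop:divergence}
If $H$ is regular and vanishes outside some $\Loop^{r}$, then for all $k\in\Z$,
\[
\int_\Loop L_k^\C H\,\dd\mu^c=\frac c{12}\int_\Loop(Q_k-P_{-k})\,H\,\dd\mu^c .
\]
\end{prop}

\begin{proof}
After decreasing $r$, we may assume that $H$ vanishes outside $\Loop^{2r}$. Then $L_kH$ and
$L_k'H$ vanish outside $\Loop^r$. Put $Z=Q_k-P_{-k}$. For small $t$ we have
$\A_{2r}\subset A_t$. Also, a Jordan curve in $A$ belongs to $\Loop$ if and only if its
image under $\varphi_t$ does, since the two are homotopic in $\C\setminus\{0\}$. By (CR)
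for $\varphi_t:A\to A_t$ and Proposition~\ref{prop:variation},
\begin{align*}
\int_\Loop H\,\dd\mu^c
&=\int_{\Loop^r}H(\gamma_t)
\exp\Big(-\frac c2\,\Lambda^*(\gamma_t,\Chat\setminus A_t)\Big)\,\dd\mu_A^c(\gamma)\\
&=\int_{\Loop^r}H(\gamma_t)
\exp\Big(-\frac c6\int_0^t\Re[aZ(\gamma_s)]\,\dd s\Big)\,\dd\mu^c(\gamma).
\end{align*}
Take $a=1$ or $a=\ii$. Since $H$ and $Z$ are regular and $\gamma_t\in\Loop^{r/2}$, the last
integrand is differentiable in $t$, with a derivative bounded uniformly in $t$ and
$\gamma$. By (F), we may differentiate under the integral at $t=0$. This yields
\[
\mu^c[L_kH]=\frac c6\,\mu^c\big[\Re(Z)\,H\big],\qquad
\mu^c[L_k'H]=\frac c6\,\mu^c\big[\Re(\ii Z)\,H\big].
\]
It remains to note that $\Re(Z)-\ii\Re(\ii Z)=Z$.
\end{proof}

\section{Unitarity of the Virasoro representation}

We first identify the adjoints, and then check that the $\cL_k$ satisfy the Virasoro
relations.

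\subsection{Adjoints of the generators}

\begin{thm}\label{thm:adjoint}
Let $c\le1$, $k\in\Z$ and $F\in\Cc$. Then
\begin{equation}\label{eq:adjoint}
(F,\cL_kG)_{\mu^c}=(\cL_{-k}F,G)_{\mu^c}\qquad\text{for all }G\in\Cc ,
\end{equation}
and this identity determines the function $\cL_{-k}F$ up to a $\mu^c$-null set. That is,
$\cL_k^\dag F=\cL_{-k}F$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cylinder}, $H=\overline F\,\tau^*G$ is regular and vanishes outside some
$\Loop^r$. By \eqref{eq:tauL},
\[
\bar L_{-k}^\C H=\overline{L_{-k}^\C F}\;\tau^*G-\overline F\;\tau^*(L_k^\C G).
\]
Together with \eqref{eq:tauP}, this gives
\[
(\cL_{-k}F,G)_{\mu^c}-(F,\cL_kG)_{\mu^c}
=\int_\Loop\Big(\bar L_{-k}^\C H-\frac c{12}\,\overline{(Q_{-k}-P_k)}\,H\Big)\,\dd\mu^c .
\]
All these integrals converge, by Lemma~\ref{lem:cylinder} and (F). The right side vanishes
by the complex conjugate of Proposition~\ref{prop:divergence}, applied to $\overline H$ and
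$-k$. This proves \eqref{eq:adjoint}.

For uniqueness, suppose that $(Y,G)_{\mu^c}$ exists and is zero for every $G\in\Cc$. Let
$h\in C_c^\infty(\mathbb R)$. Since $h(\rho_0)\in\Cc$, the image under $\tau$ of
$\overline Y\,h(\rho_0\circ\tau)\,\mu^c$ is a finite complex measure. It annihilates $\Cc$,
so its marginals on finitely many coordinates vanish, and it is zero. As $h$ is arbitrary,
$Y=0$ almost everywhere.
\end{proof}

\begin{remark}
As in \cite{GQW}, the equality $\cL_k^\dag=\cL_{-k}$ is meant on the common domain $\Cc$ of
the generators. The proof of \eqref{eq:adjoint} works more generally for all regular $F,G$
that vanish on the curves meeting some disc around $0$. The $\tau$-invariance of $\mu^c$,
which makes the form Hermitian, was not needed.
\end{remark}

\subsection{Commutation relations}

Here, and only here, we use the Witt relations
$[L_n^\C,L_m^\C]=(n-m)L_{n+m}^\C$ for the action of vector fields on cylinder functions.
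They do not involve the measure; see \cite{CP} and \cite[Sec.\,1.4]{BJ}. The first half of
the next proof is the computation of \cite[Sec.\,4.1]{GQW}.

\begin{cor}
For $n,m\in\Z$ and $F\in\Cc$, we have $\mu^c$-almost everywhere
\[
[\cL_n,\cL_m]F=(n-m)\cL_{n+m}F+\frac c{12}(n^3-n)\,\delta_{n,-m}\,F .
\]
\end{cor}

\begin{proof}
Let $n\ge0$. For small $t$, the flow of $v=av_n$ is conformal near $\overline\Omega$, so
$\cS_{\gamma_t}=\cS[f^{-1}\circ\varphi_{-t}]$ near $0$. By the chain rule for the
Schwarzian, its derivative at $t=0$ is $-(v\cS_\gamma'+2v'\cS_\gamma+v''')$. This is
complex linear in $a$, and comparing coefficients gives
\[
L_n^\C P_j=(n+j)P_{j-n}+(n^3-n)\,\delta_{n,j},\qquad j\in\Z .
\]
Since $P_{-n}=0$, we have
$[\cL_n,\cL_m]=(n-m)L^\C_{n+m}+\frac c{12}(L_n^\C P_{-m})$, which is the claim. By
antisymmetry, only the case $n,m<0$ is left. In that case Theorem~\ref{thm:adjoint} shows
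that $[\cL_n,\cL_m]-(n-m)\cL_{n+m}$ is the adjoint of
$[\cL_{-m},\cL_{-n}]-(n-m)\cL_{-n-m}=0$, so it vanishes.
\end{proof}

\end{document}
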